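\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rad}{rad}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A locally finite simple group containing every non-abelian finite simple group with trivial centraliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartley asked whether every finite subgroup of a non-linear locally finite simple group has infinite centraliser. We show that the answer is no. We construct a countable locally finite simple group in which $\Alt(4)$ and every non-abelian finite simple group embed with trivial centraliser. We also show that each of these groups acts with trivial centraliser on $SL(\infty,\F_q)$ for every even $q$, and that some finite simple group does so for every $q$. This strengthens a theorem of Benson.
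\end{abstract}

\maketitle

\section{Introduction}

Hartley \cite{H90,H92} posed the following question.

\begin{quote}
\emph{In a non-linear locally finite simple group, is the centraliser of every finite subgroup infinite?}
\end{quote}

\subsection*{Previous results}
Hartley and Kuzucuo\u glu \cite{HK} proved that the answer is yes for cyclic subgroups. Hartley \cite{H90} proved that every finite subgroup centralises an infinite section. Kuzucuo\u glu \cite{Ku} obtained a positive answer for $p$-subgroups when the ambient group is the union of a sequence of finite simple groups. Meierfrankenfeld \cite{Me} constructed a non-linear locally finite simple group in which all centralisers of non-identity elements are (locally soluble)-by-finite. A recent preprint of Nnuga Mongo \cite{NM} shows that they cannot all be soluble-by-finite.

To our knowledge, the closest previous approach to a counterexample is the following theorem of Benson \cite[Theorem 1.3]{Be}.

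\begin{quote}
\emph{For every prime $p$ there exist a power $q$ of $p$ and a finite simple group $H\le\Aut(SL(\infty,\F_q))$ whose centraliser in $SL(\infty,\F_q)$ is trivial.}
\end{quote}

His smallest example is $\Alt(6)$, with $q=9$. These automorphisms are outer, since finite subgroups of $SL(\infty,\F_q)$ have infinite centralisers. Hartley's question is explicitly left open in \cite{Be}.

\subsection*{New results}
We replace groups of outer automorphisms by subgroups, and particular simple groups by all of them.

\begin{main}\label{A}
There is a countable locally finite simple group $G$ with the following properties.
\begin{enumerate}
\item Every countable locally finite group embeds in $G$. In particular, $G$ is not linear.
\item Let $H$ be $\Alt(4)$, or any non-trivial finite group with no non-trivial abelian normal subgroup. Then there is an embedding $H\le G$ with $C_G(H)=1$.
\end{enumerate}
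\end{main}

Part (2) applies in particular to every non-abelian finite simple group. Theorem~\ref{A} answers Hartley's question in the negative. It also gives a negative answer to his related question, recorded in \cite{Ku}, whether an infinite locally finite simple group must be linear if some finite subgroup has linear centraliser.

The method also improves Benson's theorem in its original setting. We write $D$ for the vector space dual. We call an action on $SL(\infty,\F_q)$ \emph{linear} if it is induced by a linear representation on the natural module; see Section~\ref{s:SL} for the precise definition.

\begin{main}\label{B}
Let $q$ be any power of a prime $p$, and let $K_q=SL(\infty,\F_q)$.
\begin{enumerate}
\item A finite group $H$ has a linear action on $K_q$ (not necessarily faithful) with trivial centraliser if and only if $\F_qH$ has a non-zero quotient algebra $\Lambda$ with $\Hom_\Lambda(D\Lambda,\Lambda)=0$.
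\item If $p=2$, every group $H$ in Theorem~\ref{A}(2) embeds in $\Aut(K_q)$ with $C_{K_q}(H)=1$.
\item For any $p$, the same conclusion holds for $H=PSL(2,p^2)$. More generally, it holds for every non-abelian finite simple group $H$ whose principal block over $\overline{\F}_p$ has either a simple module not realisable over $\F_p$, or two different off-diagonal Cartan invariants.
\end{enumerate}
\end{main}

The proofs use the odd order theorem, but not the classification of finite simple groups.

\subsection*{Method}
The group $G$ is the unit group of a union of finite hereditary $\F_2$-algebras. The key point is that a hereditary algebra $R$ with $H\le R^\times$ and $\Hom_H(DR,R)=0$ can be enlarged without changing the centraliser of $H$. The enlargement has the same two properties, and all its simple modules are faithful over $R$. This is proved in Section~\ref{s:tri} and iterated in Section~\ref{s:G}. Section~\ref{s:fork} supplies initial data, and Hartley's question is answered by the end of that section. Sections~\ref{s:exist} and~\ref{s:ind} deal with general $H$.

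Using non-split extensions to remove endomorphisms is the idea behind \cite{Be}. Obtaining a simple group as a union of non-simple finite groups is the familiar mechanism of Kegel sequences; compare \cite{Me}. We also use universal extensions as in \cite{Bo}, and one step in Theorem~\ref{t:two} imitates Green's walk around the Brauer tree \cite{Gr}.

\subsection*{Conventions}
Throughout, $k$ is a finite field and $H$ is a finite group. Algebras are non-zero unital $k$-algebras, and algebra homomorphisms are unital. Modules are left modules. Algebras and modules are finite-dimensional unless indicated otherwise. We write $\Hom_H$ and $\Ext_H$ for $\Hom_{kH}$ and $\Ext_{kH}$.

\section{Enlarging a hereditary algebra}\label{s:tri}

A homomorphism $\rho\colon H\to R^\times$ makes every $R$-module into a $kH$-module.

\begin{definition}
The homomorphism $\rho$ is \emph{separated} if $\Hom_H(DR,R)=0$. Equivalently, there is no non-zero $H$-map from an injective $R$-module to a projective $R$-module. It is \emph{admissible} if it is separated, $R$ is hereditary, and the centraliser of $\rho(H)$ in $R$ is $k$.
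\end{definition}

Let $V,W$ be non-zero vector spaces and let $r\ge0$. Define the algebra
\[
T=T_r(V,W)=\End_k(W)\oplus\Hom_k(V,W)^r\oplus\End_k(V)
\]
with multiplication
\[
(g;(b_i);f)\,(g';(b_i');f')=(gg';(gb_i'+b_if');ff').
\]
Up to isomorphism it depends only on $r$, $\dim V$ and $\dim W$. Its simple modules are $W$ and $V$. We need two more modules, $P=W^r\oplus V$ and $I=W\oplus V^r$, on which $(g;(b_i);f)$ acts by
\[
((w_i),v)\mapsto((gw_i+b_iv),fv),\qquad
(w,(v_i))\mapsto\Bigl(gw+\sum_i b_iv_i,(fv_i)\Bigr)
\]
respectively. Decomposing $T$ into columns and into rows gives
\begin{equation}\label{e:dec}
T\cong W^{\dim W}\oplus P^{\dim V},\qquad DT\cong V^{\dim V}\oplus I^{\dim W}.
\end{equation}
The radical of $T$ is $\Hom_k(V,W)^r$. As a left module it is a direct sum of copies of the projective module $W$. Hence $T$ is hereditary.

Now suppose that $V,W$ are modules for an algebra $\Lambda$, and let $\xi_1,\dots,\xi_r\in\Ext^1_\Lambda(V,W)$. Represent $\xi_i$ by an action
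$x\mapsto\left(\begin{smallmatrix}x_W&\delta_i(x)\\0&x_V\end{smallmatrix}\right)$
of $\Lambda$ on $W\oplus V$. Then
\begin{equation}\label{e:iota}
\iota\colon\Lambda\to T,\qquad x\mapsto(x_W;(\delta_i(x));x_V)
\end{equation}
is an algebra homomorphism. On restriction to $\Lambda$, the class of each of the exact sequences
\begin{equation}\label{e:seq}
0\to W^r\to P\to V\to0,\qquad 0\to W\to I\to V^r\to0
\end{equation}
has components $\xi_1,\dots,\xi_r$.

\begin{lemma}\label{l:step}
Let $R$ be hereditary and let $m\ge1$. Put $W=R^m$ and $V=(DR)^m$. Let $\xi_1,\dots,\xi_r$ span $\Ext^1_R(V,W)$, and let $\iota\colon R\to T=T_r(V,W)$ be as in \eqref{e:iota}.
\begin{enumerate}
\item The composites of $\iota$ with the projections to $\End_k(W)$ and $\End_k(V)$ are both injective.
\item If $\rho\colon H\to R^\times$ is admissible, then so is $\iota\rho\colon H\to T^\times$.
\end{enumerate}
\end{lemma}

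\begin{proof}
Part (1) holds because $R$ and $DR$ are faithful modules.

For (2), the first sequence in \eqref{e:seq} gives an exact sequence
\[
\Hom_R(W^r,W)\to\Ext^1_R(V,W)\to\Ext^1_R(P,W)\to\Ext^1_R(W^r,W)=0.
\]
The first map is onto because the $\xi_i$ span. Thus $\Ext^1_R(P,R)=0$. Since $R$ is hereditary, $P$ has a projective resolution $0\to P_1\to P_0\to P\to0$, and this must split. So $P$ is projective over $R$. Dually, the second sequence gives $\Ext^1_R(DR,I)=0$, so $I$ is injective over $R$. By \eqref{e:dec}, $T$ is projective and $DT$ is injective over $R$. Hence $\iota\rho$ is separated.

Let $z=(g;(b_i);f)\in T$ commute with $\iota\rho(H)$. It acts as an $H$-endomorphism on every $T$-module, compatibly with the sequences \eqref{e:seq}. Write $\bar\xi$ for the image of $\xi\in\Ext^1_R(V,W)$ in $\Ext^1_H(V,W)$. Then $g\bar\xi_i=\bar\xi_if$ for all $i$, and therefore
\[
g\bar\xi=\bar\xi f\qquad\text{for all }\xi\in\Ext^1_R(V,W).
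\]
Let $u\in\End_R(W)$. Applying this identity to $u\xi_i$ and to $\xi_i$ gives
\[
gu\bar\xi_i=u\bar\xi_if=ug\bar\xi_i.
\]
So $gu-ug$ lies in the kernel of the connecting map $\End_H(W)\to\Ext^1_H(V^r,W)$ of the second sequence in \eqref{e:seq}. It therefore extends to an $H$-map $I\to W$. That map is zero by separatedness.

Thus $g$ commutes with $\End_R(R^m)$, so it is left multiplication by some $c\in R$. Since $W$ is faithful, $c$ commutes with $\rho(H)$. Hence $c\in k$.

Now $z-c$ annihilates $W$. Its action on $P$ therefore factors through an $H$-map $V\to P$, which is again zero by separatedness. By \eqref{e:dec}, $z-c$ annihilates $T$. So $z=c$.
\end{proof}

\section{The simple group}\label{s:G}

\begin{theorem}\label{t:G}
Let $k=\F_2$, and let $\rho_n\colon H_n\to Q_n^\times$ $(n\ge1)$ be injective admissible homomorphisms. Then there is a countable locally finite simple group $G$ which contains each $H_n$ with $C_G(H_n)=1$, and in which every countable locally finite group embeds.
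\end{theorem}

\begin{proof}
We construct hereditary algebras $k=A_0\subseteq A_1\subseteq\cdots$ and integers $d_n$, with $d_0=1$. Given $A_{n-1}$, choose $d_n\ge3$ divisible by $n!$, $d_{n-1}$, $\dim A_{n-1}$ and $\dim Q_n$. Apply Lemma~\ref{l:step} to $R=A_{n-1}$ and to $R=Q_n$, in each case with $m=d_n/\dim R$. By adding zero classes to one of the two spanning families, we may assume that they have the same length $r_n$. We obtain embeddings of both $A_{n-1}$ and $Q_n$ in
\[
A_n=T_{r_n}(k^{d_n},k^{d_n}).
\]
Put $G_n=A_n^\times$ and $G=\bigcup_nG_n$. This group is countable and locally finite.

\emph{Centralisers.} By Lemma~\ref{l:step}, the map $H_j\to G_n$ is injective and admissible for all $n\ge j$. Hence $C_G(H_j)=\F_2^\times=1$.

\emph{Simplicity.} Let $1\ne x\in G$, and take any $n\ge1$ with $x\in G_{n-1}$. We have
\[
G_n=U\rtimes(L\times L),\qquad U=1+\rad A_n,\qquad L=GL(d_n,\F_2).
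\]
The group $L$ is non-abelian simple. The group $U$ is abelian, and is a direct sum of natural modules for the first factor $L$. In particular $[G_n,U]=U$.

By Lemma~\ref{l:step}(1), $x$ has non-trivial image in both factors $L$. So its normal closure $M$ in $G_n$ maps onto $L\times L$. It follows that $M\supseteq[M,U]=[G_n,U]=U$, whence $M=G_n$. This holds for all large $n$, so $G$ is simple.

\emph{Universality.} Any two unital copies of $M_d(k)$ in a finite-dimensional algebra $A$ are conjugate. Indeed, if $(e_{ij})$ and $(e'_{ij})$ are their matrix units, then $(Ae_{11})^d\cong A\cong(Ae'_{11})^d$. So $Ae_{11}\cong Ae'_{11}$ by Krull--Schmidt, and the two systems of matrix units are conjugate.

The algebra $A_n$ contains the unital copy $\{(g;0;g)\}$ of $M_{d_n}(k)$, which contains a unital copy of $M_{d_{n-1}}(k)$. By conjugating, we can therefore choose inductively a chain of unital subalgebras $B_0\subseteq B_1\subseteq\cdots$ with $B_n\subseteq A_n$ and $B_n\cong M_{d_n}(k)$.

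Let $1=F_0\le F_1\le\cdots$ be finite groups. Call an embedding $F_i\to B_n^\times$ \emph{free} if the simple $B_n$-module is a free $kF_i$-module. A free embedding remains free in $B_{n'}^\times$ for $n'\ge n$. If $|F_{i+1}|$ divides $d_{n'}$, it extends to a free embedding $F_{i+1}\to B_{n'}^\times$, because free $kF_i$-modules of equal dimension are isomorphic. By induction, $\bigcup_iF_i$ embeds in $G$.
\end{proof}

\section{A source of admissible homomorphisms}\label{s:fork}

For a $kH$-module $M$, let $\Pi(M)$ be its projective cover and $\Omega M$ the kernel of $\Pi(M)\to M$. For $\phi\in\Aut(H)$, let $M^\phi$ be $M$ with $h$ acting as $\phi(h)$. Call $M$ \emph{stable} if $M^\phi\cong M$ for all $\phi\in\Aut(H)$.

\begin{definition}
A \emph{fork} for $H$ over $k$ is a pair $(V,W)$ of $kH$-modules such that
\begin{enumerate}
\item $V$ is absolutely simple;
\item $W$ is a quotient of $\Omega V$ with no composition factor isomorphic to $V$;
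\item $\dim\Ext^1_H(V,W)\ge2$.
\end{enumerate}
The fork is \emph{stable} if $V$ and $W$ are stable.
\end{definition}

Given (1) and (2), we have $\Hom_H(\Pi(V),W)=0$, so
\begin{equation}\label{e:ext}
\Ext^1_H(V,W)=\Hom_H(\Omega V,W).
\end{equation}
This space contains a surjection. Hence (3) holds whenever $\dim\End_H(W)\ge2$.

\begin{lemma}\label{l:fork}
Let $(V,W)$ be a fork and $\xi_1,\dots,\xi_r$ a basis of $\Ext^1_H(V,W)$. Let $T=T_r(V,W)$, and let $\rho\colon H\to T^\times$ be given by \eqref{e:iota}. Then $\rho$ is admissible.

If the fork is stable, then for every $\phi\in\Aut(H)$ we have $\Hom_H(DT,T^\phi)=0$, and every non-zero element of
\[
C_\phi=\{a\in T: a\rho(h)=\rho(\phi(h))a\text{ for all }h\in H\}
\]
is a unit.
\end{lemma}

\begin{proof}
Let $\theta\colon I\to P$ be an $H$-map. Since $\Hom_H(W,V)=0$, it restricts to a map $(g_j)\colon W\to W^r$ and induces a map $(f_i)\colon V^r\to V$. Here $g_j\in\End_H(W)$ and $f_i\in k$. Comparing the classes of the sequences \eqref{e:seq} gives $g_j\xi_i=f_i\xi_j$ for all $i,j$. Let $\lambda$ be the linear form on $\Ext^1_H(V,W)$ with $\lambda(\xi_i)=f_i$. Under the identification \eqref{e:ext},
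\[
g_j\circ\xi=\lambda(\xi)\xi_j\qquad\text{for all }\xi\in\Hom_H(\Omega V,W).
\]
Choose a surjection $\eta=\sum c_j\xi_j\colon\Omega V\to W$ and put $g=\sum c_jg_j$. Then $g\circ\xi=\lambda(\xi)\eta$ for all $\xi$.

If $\lambda\ne0$, then $g$ is surjective, hence injective. This forces $\ker\lambda=0$, contrary to $r\ge2$. So $\lambda=0$. Then $g_j\circ\eta=0$, so every $g_j$ is zero. Thus $\theta$ factors through a map $V^r\to W^r$, and is zero.

We have shown that $\Hom_H(I,P)=0$. Since $V$ is a quotient of $I$ and $W$ is a submodule of $P$, \eqref{e:dec} shows that $\rho$ is separated.

Suppose the fork is stable. Then $P^\phi$ is again an extension of $V$ by $W^r$ whose components form a basis of $\Ext^1_H(V,W)$. Two bases differ by an element of $GL(r,k)\le\Aut_H(W^r)$, so $P^\phi\cong P$. Hence $T^\phi\cong T$ as $kH$-modules, and $\Hom_H(DT,T^\phi)=0$.

Finally, let $\phi=1$, or let $\phi$ be arbitrary in the stable case. An element $a=(g;(b_i);f)\in C_\phi$ defines an $H$-map $M\to M^\phi$ for each $T$-module $M$. If $f=0$, then $aV=0$ and $aI\subseteq W$. Since $\Hom_H(I,W^\phi)=0$, the element $a$ then annihilates $DT$, and so $a=0$.

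Thus $a\mapsto f$ embeds $C_\phi$ in $\Hom_H(V,V^\phi)$. In particular $C_1=k$, so $\rho$ is admissible. If $0\ne a\in C_\phi$, then $f$ is invertible by Schur's lemma. Let $n$ be the order of $\phi$. Then $a^n\in C_1=k$, and $a^n\neq0$ because $f^n\ne0$. So $a$ is a unit.
\end{proof}

\begin{example}\label{x:A4}
Let $k=\F_2$ and $H=\Alt(4)=\F_4\rtimes\F_4^\times$. Let $V=k$, and let $W=\F_4$ with $H$ acting through $\F_4^\times$. The affine action of $H$ on $\F_4$ has no fixed point, so $\Ext^1_H(V,W)=H^1(H,W)\ne0$. Thus the simple module $W$ is a quotient of $\Omega V$. Since $\End_H(W)=\F_4$, the pair $(V,W)$ is a fork.

The resulting admissible homomorphism $\rho$ is injective. Indeed, $P$ is not semisimple over $kH$, so $\rho(H)$ has even order, whereas every proper quotient of $H$ has odd order. Together with Theorem~\ref{t:G}, this already answers Hartley's question.
\end{example}

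\section{Existence of stable forks}\label{s:exist}

\begin{proposition}\label{p:cycle}
Let $k=\F_p$, and suppose that $H$ has no stable fork over $k$. Then all simple modules in the principal block of $kH$ are absolutely simple and stable. If there are $l\ge2$ of them, they can be labelled $S_i$ $(i\in\Z/l)$, with $S_0=k$, so that the following hold.
\begin{enumerate}
\item For $j\ne i$, the dimension of $\Ext^1_H(S_i,S_j)$ is $1$ if $j=i+1$, and $0$ otherwise.
\item There are positive integers $b$ and $a_i$ such that the Cartan invariants are $c_{ij}=b$ for $i\ne j$, and $c_{ii}=b+a_i$.
\item If $\Ext^1_H(S_i,S_i)=0$, then $a_i=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be absolutely simple and stable. Let $W$ be the sum of the homogeneous components of $\Omega S/\rad\Omega S$ other than that of $S$. Then $W$ is stable. Since $(S,W)$ is not a fork, $\dim\End_H(W)\le1$. So $W$ is zero or absolutely simple.

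Consider the Ext quiver of the principal block, with arrows from $S$ to $S'$ recording $\Ext^1_H(S,S')$. By induction, every vertex reachable from $k$ by a directed path is absolutely simple and stable, and has at most one outgoing arrow that is not a loop.

This quiver is strongly connected. Indeed, if $S'$ is a composition factor of $\Pi(S)$, then there is a directed path from $S$ to $S'$. The relation ``$S'$ is a composition factor of $\Pi(S)$'' is symmetric, as $kH$ is a symmetric algebra, and it generates the block relation. Hence all vertices are reachable from $k$. If $l\ge2$, the quiver with its loops removed must be an oriented cycle. This proves the first assertion and (1).

Let $\Lambda$ be the basic algebra of the block, $J$ its radical, and $e_i$ its vertex idempotents. Thus $c_{ji}=\dim e_j\Lambda e_i$, and $c_{ji}=c_{ij}$. The algebra $\Lambda$ is split, so it is spanned by paths in the loops and in arrows $\alpha_i\in e_{i+1}Je_i\setminus J^2$.

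Fix $j$, and write $e=e_{j-1}$, $f=e_j$ and $\alpha=\alpha_{j-1}$. Let $W$ now be the largest quotient of $\Omega S_{j-1}$ all of whose composition factors are $S_j$. It is stable and non-zero. If it had length greater than one, a composite $W\twoheadrightarrow S_j\hookrightarrow W$ would be a non-scalar endomorphism, and $(S_{j-1},W)$ would be a stable fork. So $W$ is simple. The corresponding $\Lambda$-module is $Je/\Lambda(1-f)Je$, and therefore
\begin{equation}\label{e:arrow}
fJe=k\alpha+f\Lambda(1-f)Je.
\end{equation}

Put $\Gamma=(1-f)\Lambda(1-f)$, and consider the right $\Gamma$-module $M=f\Lambda(1-f)$. Every path to $j$ from another vertex visits $j-1$, so $M=(fJe)\Gamma$. Also $(1-f)Je\subseteq\rad\Gamma$. Thus \eqref{e:arrow} gives $M=\alpha\Gamma+M\rad\Gamma$, and $M=\alpha\Gamma$ by Nakayama's lemma. In other words,
\begin{equation}\label{e:onto}
e_j\Lambda e_i=\alpha_{j-1}\,e_{j-1}\Lambda e_i\qquad(i\ne j).
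\end{equation}

It follows that
\[
c_{i+1,i}\ge\dots\ge c_{i+l-1,i}=c_{i-1,i}=c_{i,i-1}
\]
for every $i$, where the chain runs through all off-diagonal entries of column $i$. Going once round the cycle shows that all these inequalities are equalities. So the off-diagonal entries have a common value $b\ge1$.

By \eqref{e:onto}, left multiplication by $\alpha_i$ maps $e_i\Lambda e_i$ onto $e_{i+1}\Lambda e_i$. It kills the socle of $\Lambda e_i$, which lies in $e_i\Lambda e_i$ because $\Lambda$ is symmetric. So $c_{ii}>b$, proving (2).

If there is no loop at $i$, then $Je_i=\Lambda\alpha_i$. Hence $c_{ii}-1=\dim e_i\Lambda e_{i+1}\alpha_i\le b$. This proves (3).
\end{proof}

We now use three classical facts, stated over an algebraically closed field of characteristic $p$. For the first two see \cite[Chapter 2]{Na}, and for the third see the introduction of \cite{Er}.
\begin{itemize}
\item (Brauer) The determinant of the Cartan matrix of a block is a power of $p$.
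\item (Fong) If $p=2$, a non-trivial self-dual simple module has even dimension.
\item A block of finite representation type has cyclic defect groups.
\end{itemize}

\begin{theorem}\label{t:two}
Suppose that $H$ has even order and no subgroup of index $2$. Then $H$ has a stable fork over $\F_2$. In particular, every non-abelian finite simple group has one.
\end{theorem}

\begin{proof}
The last statement follows from the first and the odd order theorem \cite{FT}.

Let $k=\F_2$, suppose that there is no stable fork, and apply Proposition~\ref{p:cycle}. The principal block is split, so its quiver and Cartan matrix are unchanged by extension of scalars. We have $\Ext^1_H(k,k)=0$, and $k$ is not projective. Hence $l\ge2$ and $a_0=1$.

Put $s_i=\dim S_i$. Projective modules have even dimension, and
\[
\dim\Pi(S_i)=b\sum_js_j+a_is_i.
\]
Therefore $a_is_i\equiv a_0s_0=1\pmod2$. So all the $a_i$ and $s_i$ are odd.

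Let $i\ne0$. The dual of $S_i$ is a module $S_{i'}$ in the principal block, and $i'\ne i$ by Fong's result. The dual of $\Pi(S_i)$ is $\Pi(S_{i'})$, so $a_{i'}=a_i$. The difference of rows $i$ and $i'$ of the Cartan matrix thus has entries $a_i$, $-a_i$ and otherwise $0$. Hence the odd number $a_i$ divides the determinant, which is a power of $2$. We conclude that $a_i=1$ for all $i$.

Suppose that there is no loop at $i$. Then $\Omega S_i$ has top $S_{i+1}$, and it has each $S_j$ as a composition factor exactly $b$ times. Its projective cover $\Pi(S_{i+1})$ has the same composition factors together with one more $S_{i+1}$. So $\Omega^2S_i\cong S_{i+1}$, and
\[
\Ext^1_H(S_{i+1},S_{i+1})\cong\Ext^1_H(S_i,S_i)=0.
\]
Starting from $i=0$, we see that there are no loops at all.

The quiver is therefore an oriented cycle. So the principal block is a Nakayama algebra, and has finite representation type, also after extension of scalars. The Sylow $2$-subgroups of $H$ are then cyclic and non-trivial. By Burnside's transfer theorem $H$ has a subgroup of index $2$, a contradiction.
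\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:ind}

\begin{proposition}\label{p:ind}
Let $H\ne1$ be a finite group with no non-trivial abelian normal subgroup. Then $H$ has an injective admissible homomorphism over $\F_2$.
\end{proposition}

\begin{proof}
The socle of $H$ is a direct product $N=N_1\times\dots\times N_s$ of non-abelian simple groups.

\emph{Step 1: a stable fork for $N$.} By Theorem~\ref{t:two}, each $N_j$ has a stable fork $(V_j,W_j)$ over $\F_2$. We identify isomorphic factors and use the same fork for them. Put $V=V_1\otimes\dots\otimes V_s$, which is absolutely simple. Let $W^{(j)}$ be obtained from this tensor product by replacing $V_j$ with $W_j$, and put $W=\bigoplus_jW^{(j)}$.

The group $\Aut(N)$ is generated by automorphisms of the factors and permutations of identical factors. So $V$ and $W$ are stable. Restriction to the factors shows that no two of $V,W^{(1)},\dots,W^{(s)}$ have a common composition factor.

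Choose a quotient $E_j$ of $\Pi(V_j)$ with radical $W_j$. Replacing $V_j$ by $E_j$ in the tensor product gives a module with top $V$ and radical $W^{(j)}$, since the other factors are absolutely simple. So each $W^{(j)}$ is a quotient of $\Omega V$. As they have no common composition factors, so is their direct sum $W$. The K\"unneth formula gives
\[
\dim\Ext^1_N(V,W)\ge\dim\Ext^1_{N_1}(V_1,W_1)\ge2.
\]
Thus $(V,W)$ is a stable fork for $N$.

Let $\rho\colon N\to T^\times$ be given by Lemma~\ref{l:fork}. The module $V_j\oplus W_j$ has two non-isomorphic composition factors, so $N_j$ acts non-trivially on $V\oplus W$. The kernel of $\rho$ is a product of some of the $N_j$, and is therefore trivial.

\emph{Step 2: extending $\rho$.} For $h\in H$ put
\[
C_h=\{a\in T:a\rho(x)=\rho(hxh^{-1})a\text{ for all }x\in N\}.
\]
We have $C_hC_{h'}\subseteq C_{hh'}$, and $\rho(h)\in C_h$ for $h\in N$. By Lemma~\ref{l:fork}, $C_1=\F_2$ and all non-zero elements of $C_h$ are units. Hence $K=\{h\in H:C_h\ne0\}$ is a subgroup containing $N$.

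If $a,a'\in C_h$ are non-zero, then $a^{-1}a'\in C_1^\times=\{1\}$. So for $h\in K$ the space $C_h$ has a unique non-zero element $u_h$. By uniqueness, $h\mapsto u_h$ is a homomorphism $K\to T^\times$ extending $\rho$.

\emph{Step 3: inducing to $H$.} Let $t_1,\dots,t_n$ represent the left cosets of $K$ in $H$. Put $u_h=0$ for $h\notin K$. The algebra $R=M_n(T)$ is hereditary, and we have the induced homomorphism
\[
\tilde\rho\colon H\to R^\times,\qquad\tilde\rho(h)=\bigl(u_{t_i^{-1}ht_j}\bigr)_{i,j}.
\]
For $x\in N$, the matrix $\tilde\rho(x)$ is diagonal, with entries $\rho(t_i^{-1}xt_i)$. So $\ker\tilde\rho$ meets the socle $N$ trivially, and $\tilde\rho$ is injective.

As $\F_2N$-modules, $R$ and $DR$ are direct sums of twists of $T$ and of $DT$, respectively, by automorphisms of $N$. Lemma~\ref{l:fork} gives $\Hom_N(DR,R)=0$. So $\tilde\rho$ is separated.

Finally, suppose that $(a_{ij})\in R$ commutes with $\tilde\rho(H)$. Commuting with $\tilde\rho(N)$ means that $a_{ij}\in C_{t_i^{-1}t_j}$ for all $i,j$. Thus $a_{ij}=0$ for $i\ne j$, and $a_{ii}\in\F_2$. Since $H$ permutes the cosets transitively, the $a_{ii}$ are all equal. So $\tilde\rho$ is admissible.
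\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Up to isomorphism there are countably many groups $H$ as in (2). Each has an injective admissible homomorphism over $\F_2$, by Example~\ref{x:A4} and Proposition~\ref{p:ind}. Apply Theorem~\ref{t:G} to a list of these. The resulting group is not linear, because for every prime $\ell$ it contains elementary abelian $\ell$-groups of arbitrarily large rank.
\end{proof}

\section{Actions on $SL(\infty,\F_q)$}\label{s:SL}

Let $k=\F_q$. Let $X,Y$ be vector spaces of countably infinite dimension, with a pairing $\langle\ ,\ \rangle\colon Y\times X\to k$ that is non-degenerate on both sides. We regard $X\otimes Y$ as a space of finite rank operators on $X$, by $(x\otimes y)(x')=\langle y,x'\rangle x$. The spaces $X$ and $Y$ have dual bases \cite{Ma}. In these bases $X\otimes Y$ consists of the matrices with finitely many non-zero entries. Hence
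\[
SL(X,Y):=\{1+t:t\in X\otimes Y,\ \det(1+t)=1\}\cong SL(\infty,k).
\]

Suppose that $X$ is a left $kH$-module, $Y$ is a right $kH$-module, and $\langle yh,x\rangle=\langle y,hx\rangle$. Then $H$ acts on $SL(X,Y)$ by conjugation. These are the actions that we call \emph{linear}. An element $1+t$ is fixed exactly when $t$ is \emph{$H$-central} in the bimodule $X\otimes Y$, meaning that $ht=th$ for all $h\in H$.

For any algebra $R$ there is an isomorphism $R\otimes_k R\to\Hom_k(DR,R)$, sending $a\otimes b$ to $\mu\mapsto\mu(b)a$. Given $\rho\colon H\to R^\times$, it restricts to
\begin{equation}\label{e:central}
\{t\in R\otimes_k R: t\text{ is $H$-central}\}\cong\Hom_H(DR,R).
\end{equation}

\begin{lemma}\label{l:SL}
If $\rho\colon H\to R^\times$ is separated, then $H$ has a linear action on $SL(\infty,k)$ with trivial centraliser. An element $h$ acts trivially only if $\rho(h)\in k$.
\end{lemma}

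\begin{proof}
Let $\mu_1,\dots,\mu_n$ be a basis of $DR$, and let $\mathcal W$ be the set of finite words in the letters $1,\dots,n$. Let $X$ and $Y$ be direct sums, indexed by $\mathcal W$, of copies of the left and right regular $R$-module respectively. Define
\[
\langle y,x\rangle=\sum_{w\in\mathcal W}\sum_{a=1}^n\mu_a(y_{wa}x_w+y_wx_{wa}).
\]
Clearly $\langle yh,x\rangle=\langle y,hx\rangle$.

Given $x\ne0$, choose a longest word $w$ with $x_w\ne0$, and a letter $a$ with $\mu_a(x_w)\ne0$. If $y$ has entry $1$ at $wa$ and $0$ elsewhere, then $\langle y,x\rangle=\mu_a(x_w)\ne0$. The same argument applies with $X$ and $Y$ interchanged, so the pairing is non-degenerate.

The bimodule $X\otimes Y$ is a direct sum of copies of $R\otimes R$. By \eqref{e:central} it has no non-zero $H$-central element, so the centraliser is trivial.

If $h$ acts trivially, it commutes with all transvections $1+x\otimes y$, where $\langle y,x\rangle=0$. It then preserves every line in $X$, so $\rho(h)$ is a scalar.
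\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) If such a quotient $\Lambda$ exists, apply Lemma~\ref{l:SL} to $H\to\Lambda^\times$.

Conversely, suppose that $H$ acts linearly on $SL(X,Y)$ with trivial centraliser. An element $a\in kH$ has the same rank on $X$ as on $Y$, namely the rank of the form $\langle y,ax\rangle$. The elements of finite rank form a proper ideal $\mathfrak a$. Put $\Lambda=kH/\mathfrak a$.

The submodules $X'\subseteq X$ and $Y'\subseteq Y$ of vectors annihilated by $\mathfrak a$ have finite codimension. By the definition of $\mathfrak a$, every submodule of finite codimension in $X'$ or $Y'$ is faithful over $\Lambda$. It therefore contains a finite-dimensional faithful submodule. Choose finite-dimensional faithful $\Lambda$-submodules
\[
X_1\subseteq X',\qquad Y_1\subseteq Y'\cap X_1^\perp.
\]
Every $t\in X_1\otimes Y_1$ satisfies $t^2=0$, so $1+t\in SL(X,Y)$. Hence $X_1\otimes Y_1$ has no non-zero $H$-central element.

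By faithfulness, the left and right regular $\Lambda$-modules embed in direct sums of copies of $X_1$ and of $Y_1$, respectively. So the bimodule $\Lambda\otimes\Lambda$ embeds in a direct sum of copies of $X_1\otimes Y_1$. Now \eqref{e:central} gives $\Hom_\Lambda(D\Lambda,\Lambda)=0$.

(2) Example~\ref{x:A4} and Proposition~\ref{p:ind} give an injective separated homomorphism $\rho$ over $\F_2$. Its image contains no scalar other than $1$. These properties are preserved by extending scalars to $\F_q$. Apply Lemma~\ref{l:SL}.

(3) Under either hypothesis on the principal block, Proposition~\ref{p:cycle} shows that $H$ has a fork over $\F_p$. By Lemma~\ref{l:fork}, extension of scalars and Lemma~\ref{l:SL}, $H$ acts on $K_q$ with trivial centraliser. The action is faithful because $H$ is simple.

It remains to consider $H=PSL(2,p^2)$. Take the natural module if $p=2$, and its symmetric square if $p$ is odd. This simple module lies in the principal block, as do all simple modules other than the Steinberg module. By Steinberg's tensor product theorem it is not isomorphic to its Frobenius twist. (See \cite{Hu} for both facts.) So it is not realisable over $\F_p$.
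\end{proof}

\begin{remark}
Some restriction on $H$ is necessary in Theorem~\ref{B}. If $H$ is nilpotent, every block of every non-zero quotient $\Lambda$ of $\F_qH$ has just one simple module. If $H$ is the symmetric group of degree $3$, every such $\Lambda$ is a Nakayama algebra, and so has a non-zero projective-injective module. In both cases $\Hom_\Lambda(D\Lambda,\Lambda)\ne0$. By Theorem~\ref{B}(1), these groups have no linear action with trivial centraliser on any $K_q$.
\end{remark}

\end{document}
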